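\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\newcommand{\ehk}{e_{\mathrm{HK}}}
\newcommand{\m}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\cO}{\mathcal O}
\newcommand{\bP}{\mathbb P}
\newcommand{\bE}{\mathbb E}
\newcommand{\bZ}{\mathbb Z}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Prob}{Prob}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large Dimension-Free Bounds for the Hilbert-Kunz Multiplicity\\[4pt] of Non-Rational Singularities}
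\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give lower bounds for the Hilbert-Kunz multiplicity that depend on neither the dimension, the multiplicity, nor the characteristic. If a canonical form on a complete local domain $R$ has a pole along every exceptional divisor of the normalized blow-up of the maximal ideal, then $\ehk(R)>6/5$. When the multiplicity is at most exponential in the dimension, the bound improves to $2-o(1)$, and the constant $2$ is optimal. We also prove that a projective variety whose homogeneous coordinate ring has $\ehk\le 6/5$ is uniruled. The main tools are an inequality bounding the volume of every valuation of $R$ in terms of $\ehk(R)$, and a comparison of lattices over a Noether normalization.
\end{abstract}

\section{Introduction}

\subsection{Rings of Small Hilbert-Kunz Multiplicity}

Let $(R,\m)$ be a Noetherian local ring of characteristic $p>0$ and dimension $d$, and let $q$ run over the powers of $p$. Monsky \cite{Mon} proved the existence of the Hilbert-Kunz multiplicity
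\[
\ehk(R)=\lim_{q\to\infty}q^{-d}\,\ell(R/\m^{[q]}).
\]
For formally unmixed rings, the value $1$ characterizes regularity \cite{WY00}. This leads to two problems.

The first is to find the least value taken by a singular ring. Watanabe and Yoshida \cite{WY05} conjectured that it is attained by the quadric $R_{p,d}=\overline{\mathbb F}_p[[x_0,\dots,x_d]]/(\sum x_i^2)$, for $p$ odd. Cox-Steib and Aberbach \cite{CSA} proved this for $d\le7$, extending \cite{WY05,AE13}. Complete intersections are treated in \cite{ES,CR}, and licci and generic determinantal rings in \cite{CRM}. The conjectured minimum tends to $1$ as $d$ grows, because a quadric of large dimension is a very mild singularity.

The second problem, posed by Blickle and Enescu \cite[Section 3]{BE}, is to decide how large $\ehk(R)$ must be when the singularity is \emph{not} mild. They showed that an unmixed ring with $\ehk(R)\le1+\max\{1/d!,\,1/e(R)\}$ is Cohen-Macaulay and $F$-rational. Aberbach and Enescu \cite{AE08} added that it is Gorenstein and $F$-regular. For Gorenstein rings the threshold can be raised to about $1+1/d$; see \cite{AE08} and \cite{CDHZ}. These thresholds tend to $1$ as the dimension and the multiplicity grow. In dimension two, however, the correct threshold for $F$-rationality is $2$ \cite{WY01}, and we know of no example that does better in higher dimension.

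\begin{question}\label{q}
Is there a constant $c>1$, independent of $d$ and $p$, such that $\ehk(R)<c$ forces a formally unmixed ring to be $F$-rational? Can one take $c=2$?
\end{question}

We do not settle Question \ref{q}. We prove dimension-free bounds for a basic geometric obstruction to rationality, namely a canonical form that acquires poles on a blow-up. No Cohen-Macaulay or Gorenstein hypothesis is needed.

\subsection{Main Results}

Throughout, $k$ is an algebraically closed field of characteristic $p>0$. An element of the canonical module $\omega_R$ is called a \emph{canonical form}. On a pseudo-rational ring, and in particular on an $F$-rational one, canonical forms stay regular on every normalized blow-up.

\begin{thm}\label{main}
Let $(R,\m,k)$ be a complete local domain of characteristic $p$ and dimension $d\ge3$. Let $I$ be an $\m$-primary ideal with $\m^\rho\subseteq\overline I$. Suppose that some $\eta\in\omega_R$ has a pole along every exceptional divisor of the normalized blow-up of $I$. Then
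\begin{itemize}
\item[(i)] $\ehk(R)>1+\frac15\,\rho^{-d/(d-1)}$. In particular, $\ehk(R)>6/5$ if $I=\m$.
\item[(ii)] $\ehk(R)\ge 2-4\exp\Big(-\dfrac{3d}{8\,e(I)^{2/d}}\Big)$.
\end{itemize}
\end{thm}

The bound in (ii) tends to $2$ whenever $e(I)^{1/d}=o(\sqrt d)$, for instance when $e(I)\le C^d$. Double points show that $2$ cannot be increased (Remark \ref{sharp}). For a standard graded domain, the hypothesis with $I=\m$ holds as soon as the $a$-invariant is non-negative.

For graded rings we can replace the existence of a form by a numerical condition.

\begin{thm}\label{uni}
Let $R$ be a standard graded domain over $k$ of dimension $d=n+1\ge3$. Let $X$ be the normalization of $\Proj R$, with hyperplane class $H$. If $\ehk(R)\le6/5$, then
\[
-K_X\cdot H^{n-1}\ \ge\ \frac{\sqrt d}{14}\,H^n .
\]
In particular $X$ is uniruled.
\end{thm}

So a cone over a Calabi-Yau variety, an abelian variety or a variety of general type has $\ehk>6/5$, in every dimension, characteristic and projective embedding. Section \ref{conseq} gives applications to pseudo-rationality and to $F$-regularity in large characteristic.

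The proofs have two parts. In Section \ref{volsec} we show that $\ehk(R)\le 6/5$ bounds the volume of every valuation of $R$. As a result, $R^{1/q}$ has very few elements of order less than a fixed multiple of $\sqrt d$. In Section \ref{lattice} we show that a form with poles forces half of a basis of $R$ over a Noether normalization to have order at least $d/2$. If $R^{1/q}$ were nearly free, these two orders would add. That is impossible, because the orders in a basis of $R^{1/q}$ are distributed like a sum of $d$ uniform variables, with mean $d/2$ and spread comparable to $\sqrt d$. Section \ref{graded} carries out a version of this argument on a curve and proves Theorem \ref{uni}.

Several ingredients have antecedents. Volumes of slices of the cube were brought to this subject in \cite{WY05} and developed in \cite{AE13}. Proposition \ref{twopoint} is modeled on the inequality $\ehk(R)\ge1-t+\varphi(t)$ of \cite{CSA}, which rests on the rank estimate of \cite{CDHZ}. We apply that idea to a very singular function, produced by the dimension count familiar from Seshadri constants, and estimate its corank by degrees in the manner of \cite{BC}. Duality was used to bound $\ehk$ for Gorenstein rings in \cite{AE08,CDHZ}.

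\section{Setup and Notation}

Until Section \ref{graded}, $(R,\m,k)$ is a complete local domain of characteristic $p$ and dimension $d\ge 3$, with fraction field $K$. Thus $k\subset R$ and $[K:K^q]=q^d$. The $R$-module $R^{1/q}$ has $\mu_q:=\ell(R/\m^{[q]})$ minimal generators. We write $t_+=\max\{t,0\}$, and $|\alpha|=\sum\alpha_i$ for a vector of non-negative integers.

By a \emph{valuation of $R$} we mean a valuation $v$ of $K$, with values in a discrete subgroup of $\mathbb Q$, that is non-negative on $R$ and positive on $\m$. Put
\[
\fa_t(v)=\{g\in R: v(g)\ge t\},\qquad \vol(v)=\limsup_{t\to\infty}\frac{d!\,\ell(R/\fa_t(v))}{t^d}.
\]
Then $\vol(cv)=c^{-d}\vol(v)$ for rational $c>0$.

\subsection{Slices of the Cube}

Let $\nu_s$ be the volume of $\{u\in[0,1]^d:\sum u_i\le s\}$. Let $Z$ be the random variable $\sum u_i-d/2$ on the cube, so that $\nu_s=\Prob(Z\le s-d/2)$. It is symmetric and unimodal, with variance $d/12$. Gauss's inequality (see \cite{Puk}) gives
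\begin{equation}\label{gauss}
\Prob(|Z|\le u)\ \ge\ \begin{cases}2u/\sqrt d,&0\le u\le\sqrt d/3,\\ 1-d/(27u^2),&u\ge\sqrt d/3.\end{cases}
\end{equation}
From $\sinh(x)/x\le\exp(x^2/6)$ we get $\bE\exp(tZ)\le\exp(t^2d/24)$. Hence, for $u\ge0$,
\begin{equation}\label{tail}
\Prob(Z\ge u)\le\exp(-6u^2/d),\qquad \bE\big(Z-\tfrac12\sqrt d\big)_+\le\tfrac16\exp(-\tfrac52)\sqrt d .
\end{equation}
For the second estimate, use $x_+\le\exp(tx-1)/t$ with $t=6/\sqrt d$.

\subsection{Rees Valuations and Poles}\label{rees}

Let $I$ be an $\m$-primary ideal, and let $x_1,\dots,x_d$ generate a reduction of $I$. Then $R$ is finite over $A=k[[x_1,\dots,x_d]]$, of rank $e=e(I)$. Let $L$ be the fraction field of $A$, and let $v_0$ be its order valuation, with valuation ring $\cO$. Write $\widehat L$ and $\widehat\cO$ for the completions at $v_0$.

The normalized blow-up $Y$ of $I$ is finite over the blow-up of the closed point of $\Spec A$. Let $E_1,\dots,E_s$ be the components of its exceptional fiber. Put $a_j=\ord_{E_j}(I)$ and $v_j=\ord_{E_j}/a_j$. These are the Rees valuations of $I$, normalized by $v_j(I)=1$, and they are exactly the extensions of $v_0$ to $K$; see \cite[Chapter 10]{SH}. Since $I^t\subseteq\fa_t(v_j)$, we have $\vol(v_j)\le e$.

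Let $K_j$ be the completion of $K$ at $v_j$, with valuation ring $V_j$. Each $v_j$ extends uniquely to $K^{1/q}$; let $K_{j,q}$ be the completion. Since $\cO$ is excellent,
\[
\mathbf K:=K\otimes_L\widehat L=\prod_jK_j,\qquad \mathbf K_q:=K^{1/q}\otimes_L\widehat L=\prod_jK_{j,q},\qquad K_{j,q}=K^{1/q}\otimes_KK_j .
\]
These spaces have dimensions $e$ and $eq^d$ over $\widehat L$. On both we use the norm $v=\min_jv_j$, written additively.

Trivialize $\omega_A$ by $dx_1\wedge\dots\wedge dx_d$, so that $\omega_R=\Hom_A(R,A)$. A nonzero $\eta\in\omega_R$ is a rational section of $\omega_Y$, and it extends to a linear map $\mathbf K\to\widehat L$. Define
\[
\lambda_j(\eta)=\frac{1+\ord_{E_j}(\eta)}{a_j}.
\]
Thus $\eta$ has a pole along $E_j$ if and only if $\lambda_j(\eta)\le0$. If $R$ is normal and $\eta$ generates $\omega_R$, then $\lambda_j(\eta)$ is the log discrepancy of $v_j$.

\begin{lemma}\label{pole}
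We have $\lambda_j(\eta)=\min\{d+v_0(\eta(b))-v_j(b): 0\ne b\in K_j\}$.
\end{lemma}

\begin{proof}
On the blow-up of $\Spec A$, the form $dx_1\wedge\dots\wedge dx_d$ vanishes to order $d-1$ along the exceptional divisor. By duality for finite maps, the completed stalk of $\omega_Y$ at $E_j$ is therefore $\Hom_{\widehat\cO}(V_j,x_1^{1-d}\widehat\cO)$. So $\ord_{E_j}(\eta)$ is the largest integer $o$ such that $\ord_{E_j}(b)\ge-o$ implies $v_0(\eta(b))\ge1-d$.

By maximality of $o$, some $b$ has $v_j(b)\ge-\lambda_j(\eta)$ and $v_0(\eta(b))\le-d$. Hence the minimum is at most $\lambda_j(\eta)$. Conversely, any $b$ with $\eta(b)\ne0$ can be multiplied by a power of $x_1$ so that $v_0(\eta(b))=-d$, without changing the quantity being minimized. Then $\ord_{E_j}(b)\le-o-1$, that is, $-v_j(b)\ge\lambda_j(\eta)$.
\end{proof}

\section{Volumes of Valuations}\label{volsec}

\subsection{A Valuation on $K\otimes_kK$}

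Let $v$ be a valuation of $R$. Call elements of $K$ \emph{adapted} if their initial forms in $\gr_vK$ are linearly independent over $k$. Every finite-dimensional $k$-subspace of $K$ has an adapted basis.

\begin{lemma}\label{product}
There is a discrete valuation $w$ on the fraction field of $K\otimes_kK$ such that
\[
w\Big(\sum g_i\otimes c_i\Big)=\min_i\big(v(g_i)+v(c_i)\big)
\]
whenever the $g_i$ are adapted.
\end{lemma}

\begin{proof}
Give $K\otimes_kK$ the tensor product filtration, and let $w$ be its order function. Adapted bases split the filtrations on finite-dimensional subspaces. This gives the formula, and shows that the associated graded ring is $\gr_vK\otimes_k\gr_vK$. That ring is a domain because $k$ is algebraically closed. Hence $w$ is a valuation.
\end{proof}

\subsection{The Volume Inequality}

\begin{prop}\label{twopoint}
Let $v$ be a valuation of $R$ with $v(\m)=1$. For every $\tau\in[0,1]$,
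\[
\ehk(R)\ \ge\ 1-\tau+\Prob\Big(|Z|\le\tfrac12\,\tau\vol(v)^{1/d}\Big).
\]
\end{prop}

\begin{proof}
Since $\ehk(R)\ge1$, we may assume $\vol(v)>0$. Fix $0<\theta<\vol(v)^{1/d}$, and let $V$ be the valuation ring of $v$. We construct a function of small valuation and large multiplicity, and then estimate its corank and its rank separately.

\smallskip\noindent\emph{Step 1: the function.}
Let $\Delta$ be the kernel of the multiplication map $K\otimes_kK\to K$. We regard $K\otimes_kK$ as a $K$-algebra through the second factor. A $p$-basis of $K$ gives an isomorphism
\[
K\otimes_{K^q}K\cong B_q:=K[y_1,\dots,y_d]/(y_1^q,\dots,y_d^q),
\]
under which the image of $\Delta$ is $(y)$. The kernel of $K\otimes_kK\to B_q$ lies in $\Delta^q$. Taking $q\ge m$, we see that $(K\otimes_kK)/\Delta^m$ has dimension $\binom{m+d-1}{d}$.

By the choice of $\theta$, there are $t>0$ and an integer $m\ge\theta t$ with $\ell(R/\fa_t(v))>\binom{m+d-1}d$. Choose adapted elements $g_i\in R$, with $v(g_i)<t$, that map to a basis of $R/\fa_t(v)$. Counting dimensions gives $c_i\in K$, not all zero, with
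\[
f=\sum g_i\otimes c_i\in\Delta^m .
\]
Scale so that $\min v(c_i)=0$. Then $f\in R\otimes_kV$, and $w(f)<t$ by Lemma \ref{product}.

Now fix $q$ and put $a=\lfloor\tau q/t\rfloor$. Choose $c\in V$ with $v(c)=q$, and let
\[
N=(R/\m^{[q]})\otimes_kV/cV .
\]
For a finite length module over a discrete valuation ring $D$, let $\|\cdot\|$ be its length, normalized so that $\|D/bD\|$ is the value of $b$. This is preserved by base change along an extension of valued fields. We have $\|N\|=q\mu_q$.

\smallskip\noindent\emph{Step 2: the cokernel of $f^a$.}
The $V$-algebra $T=R\otimes_{R^q}V$ is finite, and its generic fiber is $B_q$. Since $q$th powers of elements of $\m$ lie in $cV$, we have $T/cT=N$. Therefore
\[
\|N/f^aN\|\ge q\dim_KB_q/f^aB_q .
\]
On $B_q$, multiplication by $f^a$ sends $(y)^b$ into $(y)^{b+am}$ for every $b\ge0$. So its kernel, and hence its cokernel, has dimension at least
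\[
\#\{\alpha\in[0,q)^d: b\le|\alpha|<b+am\}.
\]
Center this range at $qd/2$. As $am/q\to\tau m/t\ge\tau\theta$, we obtain
\begin{equation}\label{coker}
\|N/f^aN\|\ge q^{d+1}\big(\Prob(|Z|\le\tau\theta/2)-o(1)\big).
\end{equation}

\smallskip\noindent\emph{Step 3: the image of $f^a$.}
Let $\Omega$ and $\Omega_0$ be the fraction fields of $K\otimes_kK$ and $K^q\otimes_kK$. Then $\Omega/\Omega_0$ is purely inseparable of degree $q^d$. Let $D$ be the valuation ring of $w$ on $\Omega_0$. We map $V$ to $D$ through the second factor, and $R^q$ to $D$ through the first.

The $D$-span $P$ of $R\otimes1$ in $\Omega$ is a ring containing $f$, and it is free of rank $q^d$ over $D$. Again $q$th powers of elements of $\m$ lie in $cD$. So $P/cP$ is a quotient of
\[
(R\otimes_{R^q}D)/(c)=(R/\m^{[q]})\otimes_kD/cD=N\otimes_VD,
\]
compatibly with multiplication by $f$. The determinant of $f$ on $P$ is its norm $f^{q^d}$, so $\|P/f^aP\|=q^da\,w(f)\le\tau q^{d+1}$. Since $D$ is flat over $V$,
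\begin{equation}\label{image}
\|f^aN\|\ge\|f^a(P/cP)\|\ge\|P/cP\|-\|P/f^aP\|\ge(1-\tau)q^{d+1}.
\end{equation}

Add \eqref{coker} and \eqref{image} and divide by $q^{d+1}$. Now let $q\to\infty$, and then let $\theta\to\vol(v)^{1/d}$.
\end{proof}

\begin{cor}\label{volbound}
If $\ehk(R)\le6/5$, then every valuation $v$ of $R$ satisfies
\[
v(\m)\vol(v)^{1/d}\le1.4\sqrt d .
\]
\end{cor}

\begin{proof}
Normalize $v(\m)=1$ and suppose $\vol(v)^{1/d}>1.4\sqrt d$. Put $u=0.385\sqrt d$ and $\tau=2u/\vol(v)^{1/d}$, so that $\tau<0.55$. By \eqref{gauss}, $\Prob(|Z|\le u)>0.75$. Proposition \ref{twopoint} gives $\ehk(R)>1.2$, a contradiction.
\end{proof}

\section{Bounds from Canonical Forms}\label{lattice}

We use the notation of Section \ref{rees}. Fix $0\ne\eta\in\omega_R$ and put
\[
\lambda=\max_j\lambda_j(\eta),\qquad T_0=\frac{d-\lambda}2 .
\]
Let $\Lambda\subset\mathbf K$ be the $\widehat\cO$-span of $R$. It is a lattice and a subring, and $\eta(\Lambda)\subseteq\widehat\cO$.

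\subsection{The Lattice Inequality}

\begin{lemma}\label{half}
There is an $\widehat L$-subspace $U\subseteq\mathbf K$ of codimension at most $e/2$ such that $v\ge T_0$ on $U\cap\Lambda$.
\end{lemma}

\begin{proof}
Over a complete discretely valued field, any two norms on a finite-dimensional space have a common orthogonal basis \cite[Section 1]{BoE}. So $\Lambda$ has a basis $b_1,\dots,b_e$ with
\[
v\Big(\sum c_ib_i\Big)=\min_i\big(v_0(c_i)+v(b_i)\big).
\]
Let $U$ be spanned by the $b_i$ with $v(b_i)\ge T_0$, and let $U'$ be spanned by the others. We must show that $\dim U'\le\dim U$.

Suppose not. Then there is a nonzero $g\in U'$ with $\eta(gU)=0$. For $h\in\mathbf K$, let $h'$ be its component in $U'$, and let $\alpha(h)$ be the least value of $v_0$ on its coordinates. If $h'\ne0$, then $v(h)\le v(h')<\alpha(h')+T_0$. Likewise $v(g)<\alpha(g)+T_0$. Since $\eta(b_ib_l)\in\widehat\cO$ for all $i,l$, every nonzero $h$ satisfies
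\begin{equation}\label{pairing}
v_0(\eta(gh))=v_0(\eta(gh'))\ge\alpha(g)+\alpha(h')>v(g)+v(h)+\lambda-d .
\end{equation}

Choose $j$ such that the component $g_j\in K_j$ has $v_j(g_j)=v(g)$. By Lemma \ref{pole} there is a nonzero $b\in K_j$ with $v_0(\eta(b))\le v_j(b)+\lambda-d$. Take $h=b/g_j\in K_j\subseteq\mathbf K$. Then $gh=b$ and $v(g)+v(h)=v_j(b)$, which contradicts \eqref{pairing}.
\end{proof}

\begin{thm}\label{general}
For every $y>0$,
\[
\ehk(R)\ \ge\ 2\,\nu_{(d-\lambda)/2+y}-\frac{2y^d}{d!}\max_j\vol(v_j).
\]
\end{thm}

\begin{proof}
Fix $q$, put $T=T_0+y$, and let $M\subset\mathbf K_q$ be the $\widehat\cO$-span of $R^{1/q}$. We define three $\widehat L$-subspaces of $\mathbf K_q$ and show that their intersection is zero.

\smallskip\noindent\emph{The first subspace.}
Generators $u_1,\dots,u_{\mu_q}$ of $R^{1/q}$ give a surjection $\Lambda^{\mu_q}\to M$. Choose an $\widehat\cO$-linear section and extend it to $\iota:\mathbf K_q\to\mathbf K^{\mu_q}$. With $U$ as in Lemma \ref{half}, let $W_1=\iota^{-1}(U^{\mu_q})$. Its codimension is at most $e\mu_q/2$.

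\smallskip\noindent\emph{The second subspace.}
For each $j$, the $V_j$-span $M_j\subset K_{j,q}$ of $R^{1/q}$ is free of rank $q^d$. The elements of $R^{1/q}$ with $v_j\ge y$ form a submodule of colength $\ell_j=\ell(R/\fa_{qy}(v_j))$. By Nakayama's lemma, $M_j$ has a basis in which all but at most $\ell_j$ members have $v_j\ge y$. Let $W_{2,j}$ be the $K_j$-span of the members with $v_j\ge y$, and put $W_2=\prod_jW_{2,j}$. Its codimension is at most $e\max_j\ell_j$.

We claim that
\begin{equation}\label{large}
v(\xi)\ge T\qquad\text{for all }\xi\in M\cap W_1\cap W_2 .
\end{equation}
Indeed, $\xi=\sum c_iu_i$ with $c_i\in U\cap\Lambda$, so $v(c_i)\ge T_0$. As $u_i\in M_j$, the coordinates of $\xi_j$ in the chosen basis of $M_j$ all have $v_j\ge T_0$. Only basis members with $v_j\ge y$ occur, so $v_j(\xi_j)\ge T_0+y$.

\smallskip\noindent\emph{The third subspace.}
Fix elements $g_1,\dots,g_e\in R$, independent of $q$, that form a basis of $K$ over $L$. By equivalence of norms on $\mathbf K$, there is a constant $C$ with $v(\sum c_ig_i)\le\min v_0(c_i)+C$ for all $c_i\in L$. Take $q$th roots of this inequality. The monomials $x^{\alpha/q}$, $\alpha\in[0,q)^d$, form an orthogonal basis of $L^{1/q}$ over $L$. So the elements $g_i^{1/q}x^{\alpha/q}\in R^{1/q}$ form a basis of $\mathbf K_q$, and
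\[
v\Big(\sum c_{i,\alpha}\,g_i^{1/q}x^{\alpha/q}\Big)\le\min_{i,\alpha}\Big(v_0(c_{i,\alpha})+\frac{|\alpha|+C}q\Big).
\]
This holds for $c_{i,\alpha}\in L$, and by continuity for $c_{i,\alpha}\in\widehat L$. Let $W_3$ be spanned by the basis elements with $|\alpha|+C<qT$. Then $\dim W_3=eq^d(\nu_T+o(1))$.

Any nonzero element of $W_3$ can be scaled so that $\min v_0(c_{i,\alpha})=0$. It then lies in $M$ and has $v<T$. By \eqref{large}, $W_1\cap W_2\cap W_3=0$. Hence
\[
eq^d(\nu_T+o(1))\le\frac{e\mu_q}2+e\max_j\ell\big(R/\fa_{qy}(v_j)\big).
\]
Divide by $eq^d/2$ and let $q\to\infty$.
\end{proof}

\subsection{Explicit Bounds}

\begin{proof}[Proof of Theorem \ref{main}]
By hypothesis $\lambda\le0$, so Theorem \ref{general} gives
\begin{equation}\label{zero}
\ehk(R)\ge1+\Prob(|Z|\le y)-\frac{2y^d}{d!}\max_j\vol(v_j).
\end{equation}

(i) Put $\delta=\rho^{-d/(d-1)}$, so that $\delta\le1$ and $(\rho\delta)^d=\delta$. Suppose that $\ehk(R)\le1+\delta/5$. Since $v_j(\m)\ge1/\rho$, Corollary \ref{volbound} gives $\vol(v_j)\le(1.4\rho\sqrt d)^d$. Take $y=\delta\sqrt d/6$. By \eqref{gauss}, $\Prob(|Z|\le y)\ge\delta/3$. By Stirling's inequality and $d\ge3$,
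\[
\frac{y^d}{d!}\vol(v_j)\le\frac{\delta}{d!}\Big(\frac{1.4\,d}6\Big)^d\le\frac{0.635^d}{\sqrt{2\pi d}}\,\delta\le0.06\,\delta .
\]
So \eqref{zero} gives $\ehk(R)\ge1+\delta/3-0.12\,\delta>1+\delta/5$, a contradiction.

(ii) Put $C=e(I)^{1/d}\ge1$ and $y=d/(4C)$. By \eqref{tail}, $\Prob(|Z|\le y)\ge1-2\exp(-3d/(8C^2))$. Since $\vol(v_j)\le C^d$,
\[
\frac{y^d}{d!}\vol(v_j)\le\frac{(d/4)^d}{d!}\le\exp(-3d/8)\le\exp\big(-3d/(8C^2)\big).
\]
Substitute these estimates into \eqref{zero}.
\end{proof}

\begin{remark}\label{gradedrmk}
Part (i) used only that $v_j(\m)\ge1/\rho$ for all $j$, so $\rho$ may be any real number with this property.
\end{remark}

\subsection{Consequences}\label{conseq}

\begin{cor}
Suppose that $R$ is normal, that $\ehk(R)\le6/5$, and that the normalized blow-up $Y$ of $\m$ has irreducible exceptional fiber. Then $H^0(Y,\omega_Y)=\omega_R$. If moreover $R$ is Cohen-Macaulay and $Y$ is regular, then $R$ is pseudo-rational.
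\end{cor}

\begin{proof}
By Theorem \ref{main}(i), every $\eta\in\omega_R$ is regular along the exceptional divisor. Away from that divisor, $Y\to\Spec R$ is an isomorphism. Since $\omega_Y$ is reflexive, $\eta$ is a global section.

Any normal proper birational model of $\Spec R$ is dominated by one that maps to $Y$. Regular rings are pseudo-rational \cite{LT}, so if $Y$ is regular then $\eta$ is regular on every such model.
\end{proof}

\begin{cor}\label{ainv}
Let $S$ be a positively graded domain of finite type over $S_0=k$, of dimension $d\ge3$, with $a(S)\ge0$. Suppose that $S$ has a homogeneous system of parameters of degree $D$, and let $D_0$ be the least positive degree occurring in $S$. Then
\[
\ehk(S)>1+\tfrac15(D_0/D)^{d/(d-1)}.
\]
In particular, $\ehk(S)>6/5$ if $S$ is finite over $k[S_1]$.
\end{cor}

\begin{proof}
Let $R$ be the completion of $S$, which is a domain, and let $I$ be generated by the given parameters. The integral closure of $I^t$ consists of the elements of order at least $tD$ for the grading. So the only Rees valuation $v_1$ is that order divided by $D$, and $v_1(\m)=D_0/D$.

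Let $\eta$ be a nonzero canonical form of degree $-a(S)$, and choose a homogeneous $b$ with $\eta(b)\ne0$. Then $\deg\eta(b)=\deg b-a(S)-dD$. Lemma \ref{pole} gives $\lambda_1(\eta)\le-a(S)/D\le0$. Now apply Theorem \ref{main}(i) and Remark \ref{gradedrmk}.
\end{proof}

\begin{remark}\label{sharp}
Let $F(x_1,\dots,x_d)$ be an irreducible form of degree $2d$, and let $S=k[x_0,\dots,x_d]/(x_0^2-F)$ with $\deg x_0=d$. Then $a(S)=0$. By the preceding proof, the completion satisfies the hypothesis of Theorem \ref{main} with $I=(x_1,\dots,x_d)$, a reduction of $\m$. Here $\ehk(S)\le e(I)=2$. So, for each $C>1$, the infimum of $\ehk$ over the rings in Theorem \ref{main} with $I=\m$ and $e(R)\le C^d$ tends to exactly $2$ as $d\to\infty$.
\end{remark}

\begin{remark}
For odd $p$ we have $\ehk(R_{p,7})\le71/67$ by \cite{CSA}, and $\ehk(R_{p,d})$ is non-increasing in $d$, by taking hyperplane sections. So in every dimension $d\ge7$, the rings of Theorem \ref{main} with $I=\m$ satisfy $\ehk(R)>\ehk(R_{p,d})+0.14$. By Theorem \ref{uni}, so do all cones over non-uniruled varieties. These rings therefore satisfy the Watanabe-Yoshida inequality with a margin independent of $d$.
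\end{remark}

\section{Graded Rings and Rational Curves}\label{graded}

Let $R$, $X$, $H$ and $d=n+1$ be as in Theorem \ref{uni}, and let $K$ be the fraction field of $R$. Put
\[
e=H^n,\qquad \kappa=\frac{K_X\cdot H^{n-1}}{e}.
\]
Enlarging $k$ changes neither the hypothesis nor the conclusion, so we assume that $k$ is uncountable.

\subsection{Restriction to a Curve}

For each $q$, choose homogeneous elements $u_1,\dots,u_{\mu_q}$ that map to a basis of $R/\m^{[q]}$, and write $\deg u_i=qy_i$. The $y_i$ are bounded independently of $q$. The $u_i$ generate $R$ over $R^q$, so there is a set $\mathcal B$ of $q^d$ indices for which they form a basis of $K$ over $K^q$.

Let $F$ be the $q$th power Frobenius of $X$. For $r\in\frac1q\bZ$ consider the map
\begin{equation}\label{bundle}
\bigoplus_{i\in\mathcal B,\ r-y_i\in\bZ}\cO_X(r-y_i)\longrightarrow F_*\cO_X(qr),\qquad(s_i)\longmapsto\sum u_is_i^q .
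\end{equation}
It is generically injective. Hence it is injective on fibers over a dense open subset of the smooth locus of $X$.

Take very general linear forms $x_0,\dots,x_n$, and let $\Gamma\subset X$ be cut out by $x_2,\dots,x_n$. By Bertini's theorem, $\Gamma$ is an integral curve in the smooth locus of $X$, and it maps birationally to its image in $\Proj R$. It meets all of the countably many open sets just described. Let $\Gamma_q$ be cut out by $x_2^q,\dots,x_n^q$. The sheaf $\cO_{\Gamma_q}$ has a filtration with quotients $\cO_\Gamma(-|\alpha'|)$, for $\alpha'\in[0,q)^{n-1}$.

Under $(x_0:x_1):\Gamma\to\bP^1$, the sheaf $\cO_\Gamma$ pushes forward to $\bigoplus_{l=1}^e\cO(-h_l)$ for some integers $h_l$. By adjunction and duality, $\omega_X|_\Gamma$ pushes forward to $\bigoplus_l\cO(h_l-d)$. Comparing Euler characteristics shows that the mean of the $h_l$ is $(d+\kappa)/2$. Define
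\[
\psi(s)=\frac1e\sum_l\Big(h_l-\frac d2-s\Big)_+,\qquad \chi(s)=\frac1e\sum_l\Big(s-h_l+\frac d2\Big)_+ .
\]
Then $\psi$ is non-increasing, $\chi$ is non-decreasing, and $\chi(s)=s-\kappa/2+\psi(s)$.

\begin{lemma}\label{curve}
As $q\to\infty$, the following hold, uniformly in $T\in\mathbb R$ and for each fixed $z\in\mathbb R$:
\begin{align}
q^{-d}\sum_{i=1}^{\mu_q}\chi(T-y_i)&\ge T-o(1),\label{I}\\
q^{-d}\sum_{i\in\mathcal B}\psi(y_i+\kappa+z)&\le\bE(Z-z)_++o(1).\label{II}
\end{align}
\end{lemma}

\begin{proof}
For a function $g$ on $\frac1q\bZ$, put
\[
\langle g\rangle_T=\sum_rg(r)\,(1-|T-1-r|)_+ .
\]
This is linear and monotone in $g$. Let $P_h$ be the Hilbert function of a free $k[x_0,x_1]$-module on one generator of degree $h\in\frac1q\bZ$; it is supported on $h+\bZ$. Then $\langle P_h\rangle_T=(T-h)_+$. Below, $\alpha$ ranges over $[0,q)^d$.

To prove \eqref{I}, let $g(r)$ be the dimension of the image of $R_{qr}$ in $H^0(\Gamma_q,\cO(qr))$. The restriction of $s^q$ to $\Gamma_q$ depends only on the restriction of $s$ to $\Gamma$. Since $R=\sum u_iR^q$, it follows that
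\[
g\le\sum_{i,l}P_{y_i+h_l}.
\]
For a lower bound, fix homogeneous $b_1,\dots,b_e\in R$, of degree at most $C$, whose restrictions to $\Gamma$ are independent over $k[x_0,x_1]$. The filtration of $\cO_{\Gamma_q}$ shows that the elements $b_lx^\alpha$ are independent over $k[x_0^q,x_1^q]$ on $\Gamma_q$. Therefore
\[
\sum_{i,l}(T-y_i-h_l)_+\ \ge\ \langle g\rangle_T\ \ge\ e\sum_\alpha\Big(T-\frac{|\alpha|+C}q\Big)_+\ \ge\ eq^d\Big(T-\frac d2-\frac Cq\Big).
\]
Replacing $T$ by $T+d/2$ gives \eqref{I}.

To prove \eqref{II}, tensor \eqref{bundle} with $\omega_X$ and restrict to $\Gamma$. The map stays injective. Taking global sections gives
\[
\sum_{i\in\mathcal B}\sum_lP_{y_i+d-h_l}(r)\le h^0\big(\Gamma_q,\omega_X^{\otimes q}(qr)\big).
\]
A line bundle of degree $m$ on an integral curve has at most $(m+1)_+$ independent sections. Put $N=\lceil q\kappa\rceil$. By the filtration of $\cO_{\Gamma_q}$, the right side is at most
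\[
e\sum_{\alpha'\in[0,q)^{n-1}}(qr+N-|\alpha'|+1)_+=e\sum_\alpha P_{(|\alpha|-N)/q}(r).
\]
The equality holds because $k[x_0^{1/q},x_1^{1/q}]$ is free over $k[x_0,x_1]$ on the monomials with exponents less than $1$. Now apply $\langle\cdot\rangle_T$ with $T=d/2-\kappa-z$, and divide by $eq^d$. The left side becomes that of \eqref{II}. The right side tends to $\bE(-z-Z)_+=\bE(Z-z)_+$.
\end{proof}

\subsection{The Canonical Degree}

\begin{proof}[Proof of Theorem \ref{uni}]
Let $\mathcal B_0$ consist of $\lceil\frac35q^d\rceil$ indices in $\mathcal B$ with the smallest values of $y_i$. Put
\[
y=\max_{i\in\mathcal B_0}y_i,\qquad \Sigma_q=q^{-d}\sum_{i\in\mathcal B_0}y_i,\qquad z=\tfrac12\sqrt d,\qquad \epsilon=\bE(Z-z)_+ .
\]
We bound $\Sigma_q$ from both sides.

Set $b=\psi(y+\kappa+z)$. Since $\psi$ is non-increasing, \eqref{II} gives $b\le\frac53\epsilon+o(1)$. Take $T=2y+\kappa+z$. For every $i$ we have $T-\min(y_i,y)\ge y+\kappa+z$, and so
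\[
\chi(T-y_i)\le\chi\big(T-\min(y_i,y)\big)\le T-\frac\kappa2+b-\min(y_i,y).
\]
The number $T-\kappa/2+b$ is bounded as $q\to\infty$. It is also non-negative, being at least $\chi(T)$. Sum over $i$, and use \eqref{I} together with $\mu_q\le(\frac65+o(1))q^d$. Keeping the subtracted terms only for $i\in\mathcal B$, we get
\[
T\le\frac65\Big(T-\frac\kappa2+b\Big)-\frac25\,y-\Sigma_q+o(1).
\]
The terms in $y$ cancel. By \eqref{tail}, what remains is
\begin{equation}\label{upper}
\Sigma_q\le-\frac25\kappa+\frac z5+2\epsilon+o(1)\le-\frac25\kappa+0.1274\sqrt d+o(1).
\end{equation}

In the other direction, the number of $i$ with $y_i<u$ is at most $\dim R_{<qu}=q^d(eu^d/d!+o(1))$. Hence
\[
\liminf_q\Sigma_q\ge\int_0^\infty\Big(\frac35-\frac{eu^d}{d!}\Big)_+du=\frac35\cdot\frac d{d+1}\Big(\frac{3\,d!}{5e}\Big)^{1/d}.
\]
The grading defines a valuation $v$ of the completion of $R$ with $v(\m)=1$ and $\vol(v)=e$. So $e^{1/d}\le1.4\sqrt d$ by Corollary \ref{volbound}. For $d\ge3$ we have $\frac35\sqrt{2\pi d}\ge(1+1/d)^d$. Stirling's inequality now gives
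\[
\liminf_q\Sigma_q\ge\frac35\cdot\frac{\sqrt d}{1.4\exp(1)}\ge0.1576\sqrt d .
\]
Comparing with \eqref{upper}, we find $-\kappa\ge0.075\sqrt d>\sqrt d/14$.

Finally, $\Gamma$ lies in the smooth locus of $X$ and $K_X\cdot\Gamma<0$. By the theorem of Miyaoka and Mori \cite{MM}, \cite[II.5.8]{Kol}, through each point of $\Gamma$ there passes a rational curve of degree at most $2n\,(H\cdot\Gamma)/(-K_X\cdot\Gamma)<28\sqrt n$. Since $\Gamma$ is very general, $X$ is uniruled.
\end{proof}

\begin{cor}
Let $X\subset\bP^N_{\mathbb C}$ be a smooth variety of dimension at least $2$ whose canonical class is numerically proportional to the hyperplane class. Suppose that one smooth reduction of $X$ to positive characteristic has a homogeneous coordinate ring with $\ehk\le6/5$. Then $X$ is Fano, and the section ring $\bigoplus_jH^0(X,\cO_X(j))$ has strongly $F$-regular reductions in all large characteristics.
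\end{cor}

\begin{proof}
The number $K_X\cdot H^{n-1}$ is constant in a smooth family, and it is negative by Theorem \ref{uni}. So $-K_X$ is ample. Smooth Fano varieties are of globally F-regular type \cite{Smi}.
\end{proof}

\section{Conclusion}

\subsection{The Constant}

We have not optimized the constant $6/5$. Take $I=\m$ in Theorem \ref{main}, and let $\theta=\max_j\vol(v_j)^{1/d}$. As $d\to\infty$, inequality \eqref{zero} gives $\ehk(R)\ge2-o(1)$ if $\theta/\sqrt d\to0$. Proposition \ref{twopoint} gives the same conclusion if $\theta/\sqrt d\to\infty$. So our estimates fall short of $2$ asymptotically only when $\theta$ is comparable to $\sqrt d$.

\subsection{The General Question}

Question \ref{q} remains open, and our method stops short of it in three ways. The bound in Theorem \ref{main}(i) weakens as $\rho$ grows, so it gives no absolute constant for poles that appear only on deep blow-ups. Canonical forms do not detect the lower local cohomology modules, so we obtain no dimension-free criterion for the Cohen-Macaulay property. Finally, a ring can fail to be $F$-rational even though no form has a pole, and our arguments do not see such failures.

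\begin{thebibliography}{CDHZ12}

\bibitem[AE08]{AE08} I.~M. Aberbach and F.~Enescu. Lower bounds for Hilbert-Kunz multiplicities in local rings of fixed dimension. \emph{Michigan Math. J.} 57:1--16, 2008.

\bibitem[AE13]{AE13} I.~M. Aberbach and F.~Enescu. New estimates of Hilbert-Kunz multiplicities for local rings of fixed dimension. \emph{Nagoya Math. J.} 212:59--85, 2013.

\bibitem[BC97]{BC} R.-O. Buchweitz and Q.~Chen. Hilbert-Kunz functions of cubic curves and surfaces. \emph{J. Algebra} 197:246--267, 1997.

\bibitem[BE04]{BE} M.~Blickle and F.~Enescu. On rings with small Hilbert-Kunz multiplicity. \emph{Proc. Amer. Math. Soc.} 132:2505--2509, 2004.

\bibitem[BoE21]{BoE} S.~Boucksom and D.~Eriksson. Spaces of norms, determinant of cohomology and Fekete points in non-Archimedean geometry. \emph{Adv. Math.} 378:107501, 2021.

\bibitem[CDHZ12]{CDHZ} O.~Celikbas, H.~Dao, C.~Huneke, and Y.~Zhang. Bounds on the Hilbert-Kunz multiplicity. \emph{Nagoya Math. J.} 205:149--165, 2012.

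\bibitem[CR25]{CR} J.~Castillo-Rey. Strong Watanabe-Yoshida conjecture for complete intersections. arXiv:2506.09019, 2025.

\bibitem[CRM26]{CRM} J.~Castillo-Rey and B.~Mudrak. Bounds for $F$-invariants via essential deformations. arXiv:2612.21180, 2026.

\bibitem[CSA24]{CSA} N.~O. Cox-Steib and I.~M. Aberbach. Bounds for the Hilbert-Kunz multiplicity of singular rings. arXiv:2402.05822, 2024.

\bibitem[ES05]{ES} F.~Enescu and K.~Shimomoto. On the upper semi-continuity of the Hilbert-Kunz multiplicity. \emph{J. Algebra} 285:222--237, 2005.

\bibitem[Kol96]{Kol} J.~Koll\'ar. \emph{Rational Curves on Algebraic Varieties}. Springer, 1996.

\bibitem[LT81]{LT} J.~Lipman and B.~Teissier. Pseudo-rational local rings and a theorem of Brian\c con-Skoda about integral closures of ideals. \emph{Michigan Math. J.} 28:97--116, 1981.

\bibitem[MM86]{MM} Y.~Miyaoka and S.~Mori. A numerical criterion for uniruledness. \emph{Ann. of Math.} 124:65--69, 1986.

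\bibitem[Mon83]{Mon} P.~Monsky. The Hilbert-Kunz function. \emph{Math. Ann.} 263:43--49, 1983.

\bibitem[Puk94]{Puk} F.~Pukelsheim. The three sigma rule. \emph{Amer. Statist.} 48:88--91, 1994.

\bibitem[SH06]{SH} I.~Swanson and C.~Huneke. \emph{Integral Closure of Ideals, Rings, and Modules}. Cambridge University Press, 2006.

\bibitem[Smi00]{Smi} K.~E. Smith. Globally F-regular varieties: applications to vanishing theorems for quotients of Fano varieties. \emph{Michigan Math. J.} 48:553--572, 2000.

\bibitem[WY00]{WY00} K.-i. Watanabe and K.-i. Yoshida. Hilbert-Kunz multiplicity and an inequality between multiplicity and colength. \emph{J. Algebra} 230:295--317, 2000.

\bibitem[WY01]{WY01} K.-i. Watanabe and K.-i. Yoshida. Hilbert-Kunz multiplicity of two-dimensional local rings. \emph{Nagoya Math. J.} 162:87--110, 2001.

\bibitem[WY05]{WY05} K.-i. Watanabe and K.-i. Yoshida. Hilbert-Kunz multiplicity of three-dimensional local rings. \emph{Nagoya Math. J.} 177:47--75, 2005.

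\end{thebibliography}

\end{document}
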